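\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\D}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Moment analysis by scalar averaging]
{Moment Analysis for Continuum Random Schr\"odinger Operators by Scalar Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

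\begin{abstract}
We give short proofs of the main theorems of Aizenman, Elgart, Naboko, Schenker and Stolz on localization in the continuum: decay of fractional moments of the resolvent implies dynamical localization, and this decay can be detected in a finite volume. An energy estimate bounds the local norm of any solution by its inner products with a fixed, summable family of test functions. Only scalar matrix elements then have to be averaged, and neither the operator-valued weak-$L^1$ inequality nor the spectral shift function is needed. The proofs also improve the decay rate and remove the extra hypothesis used at large disorder.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The operators}

We consider operators in $L^2(\R^d)$ of the form
\begin{equation}
H=H_\eta=H_0+\lambda\sum_{\alpha\in\I}\eta_\alpha U_\alpha ,
\qquad H_0=\D\cdot\D+V_0,\qquad \D=\im\nabla-\mathbf A .
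\end{equation}
Here $\lambda>0$, the $U_\alpha$ are non-negative bumps of radius $r$ which together cover space, and the couplings $\eta_\alpha\in[0,1]$ are random and possibly correlated. The precise conditions, $\mathcal A$ and $\mathcal{IAD}$, are given in Section~\ref{sec:assumptions}.

The fractional moment method was extended to these operators by Aizenman, Elgart, Naboko, Schenker and Stolz \cite{AENSS}. Their framework consists of Theorems 1.1--1.3 of that paper. Our purpose is to prove all three by more elementary means.

We use the maximum norm on $\R^d$ and write $B_x^\ell=\{q:|q-x|<\ell\}$ and $\chi_x=\one_{B_x^r}$. For open $\Omega\subset\R^d$ let $H^{(\Omega)}$ be the Dirichlet restriction of $H$, and set
\[
\dist_\Omega(x,y)=\min\{|x-y|,\ \dist(x,\Omega^c)+\dist(y,\Omega^c)\},
\qquad x,y\in\R^d .
\]
This function is $1$-Lipschitz in each variable. The energy enters the estimates through $\kappa=\kappa(E)=1+|E|+\norm{V_{0,-}}_\infty$, where $V_{0,-}$ is the negative part of $V_0$. Constants $C$ depend only on $d$, on the constants in $\mathcal A2$, $\mathcal A3$ and $\mathcal{IAD}$, and on the exponents $s$ or $p$.

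\subsection{Dynamical localization from moment bounds}

\begin{thm}\label{thm:dyn}
Assume $\mathcal A$. Let $\Omega$ be the union of an increasing sequence of bounded open sets $\Lambda_n$, let $\J$ be a bounded open interval, and let $0<s<1$. Suppose that, for some $A<\infty$ and $\mu>0$,
\begin{equation}\label{eq:hyp}
\int_\J\E\norm{\chi_x(H^{(\Lambda_n)}-E)^{-1}\chi_y}^s\,dE
\le A\,\e^{-\mu\dist_{\Lambda_n}(x,y)}
\end{equation}
for all $n$ and all $x,y\in\Lambda_n$. Then for all $x,y\in\Omega$
\begin{equation}\label{eq:dyn}
\E\sup_{|g|\le1}\norm{\chi_x\,g(H^{(\Omega)})P_\J(H^{(\Omega)})\chi_y}
\le A_1\,\e^{-\mu\dist_\Omega(x,y)} .
\end{equation}
The supremum is over Borel functions, $P_\J$ is the spectral projection, and one can take $A_1=C\kappa(\sup\J)^{d/2}\lambda^{s-1}\e^{8r\mu}A$.
\end{thm}

In \cite[Theorem 1.1]{AENSS} the rate in \eqref{eq:dyn} is $v\mu$, for any $v<1/(2-s)$. Here $v=1$.

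\subsection{A finite-volume criterion}

Let $\delta B_\alpha^L=\{q:L-23r<|q-\alpha|<L-r\}$, and put
\begin{equation}
X_\alpha(z)=\norm{\chi_\alpha(H^{(B_\alpha^L)}-z)^{-1}\one_{\delta B_\alpha^L}} .
\end{equation}

\begin{thm}\label{thm:crit}
Assume $\mathcal A$ and $\mathcal{IAD}$, and let $0<s<1/2$ and $E\in\R$. There are constants $M$ and $A_2$, both of the form $C\kappa^{d+1}(1+\lambda^{-s})$, with the following property. If for some $L>r_0+23r$
\begin{equation}\label{eq:crit}
\e^{-\gamma}:=M(1+L)^{2(d-1)}\sup_{\alpha\in\I}\,\limsup_{\eps\downarrow0}
\E\,X_\alpha(E+\im\eps)^s<1 ,
\end{equation}
then for every open $\Omega$ and all $x,y\in\Omega$
\begin{equation}\label{eq:decay}
\limsup_{\eps\downarrow0}\E\norm{\chi_x(H^{(\Omega)}-E-\im\eps)^{-1}\chi_y}^s
\le \e^\gamma A_2\,\e^{-\gamma\dist_\Omega(x,y)/2L} .
\end{equation}
For bounded $\Omega$ the bound also holds at $\eps=0$.
\end{thm}

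In \cite[Theorem 1.2]{AENSS} one has $s<1/3$, and the constants stay bounded as $\lambda\to\infty$ under an additional hypothesis, called blow-up regularity. That hypothesis is not needed here. The third theorem is the converse.

\begin{thm}\label{thm:conv}
Assume $\mathcal A$ and $\mathcal{IAD}$, and let $0<s<1/2$ and $E\in\R$. Suppose that, for some $A<\infty$ and $\mu>0$,
\[
\limsup_{\eps\downarrow0}\E\norm{\chi_\alpha(H-E-\im\eps)^{-1}\chi_\beta}^s
\le A\,\e^{-\mu|\alpha-\beta|},\qquad\alpha,\beta\in\I .
\]
Then for each sufficiently large $L$ the condition \eqref{eq:crit} holds uniformly in a neighborhood of $E$.
\end{thm}

\subsection{Why scalar averages suffice}

The difficulty in the continuum is that $U_\alpha$ has infinite rank. Averaging over $\eta_\alpha$ gives no uniform bound on the norm of $U_\alpha(H-z)^{-1}U_\alpha$. For a single matrix element of this operator, however, the rank is irrelevant. The matrix element is a Herglotz function of the coupling, and the Poisson formula bounds its fractional moments.

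Lemma~\ref{lem:test} reduces norms to matrix elements. It provides functions $\phi_j$ supported near $x$, with $\sum_j\norm{\phi_j}^p<\infty$ for every $p>0$, such that
\[
\norm{\chi_xu}^2\le\sum_j|\ip{\phi_j}{u}|^2
\qquad\text{whenever }(H-z)u=0\text{ near }x .
\]
The proof uses only a lower bound on the potential. The $\phi_j$ therefore do not depend on the couplings, on $\lambda$ or on the domain, and the sum can be averaged term by term.

Working with vectors also shortens the decoupling argument. To make the exterior of a box independent of its interior, we resample all the couplings in the box at once. The resampled operator has the same law as the original one, so the resulting inequality can be iterated as it stands. There is no need to cut the box out of the domain and later put it back.

\subsection{Relation with earlier work}

The method began on the lattice with Aizenman and Molchanov \cite{AM}. Resampling and interpolated eigenfunction correlators come from \cite{A}, and finite-volume criteria and the distance $\dist_\Omega$ from \cite{ASFH}.

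The proofs in \cite{AENSS} use Naboko's weak-$L^1$ bound for Hilbert--Schmidt valued resolvents of dissipative operators, iterated commutator expansions with random coefficients, a Birman--Schwinger analysis with unique continuation, and the $L^p$ bound of \cite{CHN} on the spectral shift. None of these is used below. We do keep from \cite{AENSS} the averaging over a local environment, the change of variables in Lemma~\ref{lem:scalar}, and local resampling. In particular, Lemma~\ref{lem:local}(b) is a vector version of \cite[Lemma 3.4]{AENSS}.

Two later papers are closest in aim. Boutet de Monvel, Naboko, Stollmann and Stolz \cite{BNSS} gave a shorter proof of localization near the bottom of the spectrum, written for $d\le3$. It needs no covering condition, a case which we do not treat, but it still rests on the weak-$L^1$ bound. Fauser and Warzel \cite{FW} pass from moments to correlators through a local Wegner estimate. They assume moment bounds which are uniform in the energy and over a family of subdomains, and they allow the decay rate to change.

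Several of our ingredients are known. Lemma~\ref{lem:poisson} combines spectral averaging \cite{KS,CH} with the classical Kolmogorov--Smirnov argument for functions with positive real part \cite{Duren}. A scalar bound like Lemma~\ref{lem:scalar} is used in \cite{AW09}, where it is derived from \cite{AENSS}. The symmetrization which gives $v=1$ is taken from the lattice theory \cite[Chapter 7]{AW}. Lemma~\ref{lem:test} has two ancestors. One is the expansion in a fixed local basis in the Wegner estimates of Combes and Hislop \cite{CH,CH2}. The other is the combination of the Caccioppoli and Poincar\'e inequalities used to bound the dimension of spaces of harmonic functions \cite{CM,Kleiner}.

\subsection{Assumptions and conventions}\label{sec:assumptions}

Condition $\mathcal A$ consists of the first three items below. Each item is implied by the assumption of the same name in \cite{AENSS}.
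\begin{enumerate}
\item[$\mathcal A1$] The functions $\mathbf A$, $\partial_i\mathbf A$ and $V_0$ are real and locally bounded, and $V_0$ is bounded below.
\item[$\mathcal A2$] Each unit cube contains at most $N$ points of $\I\subset\R^d$. The function $U_\alpha\ge0$ vanishes outside $B_\alpha^r$, and $F=\sum_\alpha U_\alpha$ satisfies $1\le F\le b_+$.
\item[$\mathcal A3$] Given all the other couplings, $\eta_\alpha$ has a density on $[0,1]$ which is bounded by a fixed constant $\rho_+$.
\item[$\mathcal{IAD}$] There is $r_0\ge2r$ such that two families of couplings are independent whenever their index sets are more than $r_0$ apart.
\end{enumerate}

Inner products are linear in the second argument. Functions on $\Omega$, and bounded operators on $L^2(\Omega)$, are extended by zero. When the domain is clear we write $G=G_\eta(z)=(H_\eta^{(\Omega)}-z)^{-1}$. We set
\[
\I_x=\{\alpha\in\I:|\alpha-x|<3r\},\qquad
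\norm{u}_x^2=\norm{\chi_xu}^2+\kappa^{-1}\norm{\chi_x\D u}^2 .
\]
The inequality $(\sum a_j)^p\le\sum a_j^p$, for $a_j\ge0$ and $0<p\le1$, is used without comment.

For finite $S\subset\I$, let $\E_S$ be the conditional expectation which averages over the couplings in $S$ and holds the others fixed. A \emph{reference configuration for $S$} is any $\eta'\in[0,1]^\I$ which agrees with $\eta$ outside $S$. It is treated as a constant under $\E_S$. Since $\E_SZ$ does not depend on the couplings in $S$,
\begin{equation}\label{eq:resample}
\E_SZ\le Z'(\eta')\ \text{ for all reference configurations}
\quad\Longrightarrow\quad \E_SZ\le Z'(\eta).
\end{equation}
This is the form in which we use resampling.

\subsection{Outline}

Section~\ref{sec:dyn} contains the two basic lemmas and the proof of Theorem~\ref{thm:dyn}. Section~\ref{sec:finite} derives the a priori bounds from the same two lemmas. Theorems~\ref{thm:crit} and~\ref{thm:conv} are proved in Section~\ref{sec:crit}. The standard facts which we use are stated in Appendix~\ref{app}.

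\section{From the resolvent to eigenfunction correlators}\label{sec:dyn}

\subsection{A fixed family of test functions}

\begin{lem}\label{lem:test}
Let $x\in\R^d$ and $E\in\R$. There is a sequence $\varphi_j\in L^2(B_x^{2r})$, independent of $\Omega$, $\lambda$ and $\eta$, with
\begin{equation}\label{eq:sum}
\sum_j\norm{\varphi_j}^p\le C\kappa^{d/2}\qquad\text{for every }p>0,
\end{equation}
such that the family $\Phi_x=(U_\alpha\varphi_j)_{\alpha\in\I_x,\,j\ge1}$ satisfies
\begin{equation}\label{eq:test}
\norm{u}_x^p\le\sum_{\phi\in\Phi_x}|\ip{\phi}{u}|^p
+C\norm{\one_{B_x^{2r}}(H^{(\Omega)}-z)u}^p
\end{equation}
whenever $0<p\le2$, $\Re z\le E$, and $u$ is in the domain of $H^{(\Omega)}$.
\end{lem}

\begin{proof}
It suffices to prove \eqref{eq:test} for $p=2$. Let $Q=B_x^{2r}$ and $Q_k=B_x^{(2-1/k)r}$ for $k\ge1$. Choose $\theta_k\in C_c^\infty(Q_{k+1})$ with $0\le\theta_k\le1$, $\theta_k=1$ on $Q_k$, and $|\nabla\theta_k|\le Ck^2$. Put
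\[
f=(H^{(\Omega)}-z)u,\qquad m_k=\norm{\one_{Q_k}u}^2,\qquad\delta=\norm{\one_Qf}^2 .
\]
Let $V\ge V_0$ be the total potential. Pairing the equation for $u$ with $\theta_k^2u$ gives the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\begin{aligned}
\norm{\D(\theta_ku)}^2
&=\Re\ip{\theta_ku}{\theta_kf}+\ip{\theta_ku}{(\Re z-V)\theta_ku}+\norm{u\nabla\theta_k}^2\\
&\le c\,\kappa k^4(m_{k+1}+\delta),
\end{aligned}
\end{equation}
with $c=c(d,r)$.

Let $T$ be the operator $\D\cdot\D$ on $Q$ with Dirichlet conditions, and let $\Pi_k$ be its spectral projection for $[0,2c\kappa k^4]$. This projection is not random, and by \eqref{eq:weyl} its rank is at most $C\kappa^{d/2}k^{2d}$. Since $\theta_ku$ is in the form domain of $T$, \eqref{eq:cacc} implies
\[
m_k\le\norm{\Pi_k\theta_ku}^2+\norm{(1-\Pi_k)\theta_ku}^2
\le\norm{\Pi_k\theta_ku}^2+\tfrac12(m_{k+1}+\delta).
\]
The $m_k$ are bounded, so we may iterate this from $k=2$. Together with \eqref{eq:cacc} for $k=1$, this gives
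\[
\norm{u}_x^2\le(1+c)(m_2+\delta)
\le C\sum_{k\ge2}\sum_i2^{-k}|\ip{\theta_ke_{k,i}}{u}|^2+C\delta ,
\]
where $(e_{k,i})_i$ is an orthonormal basis of the range of $\Pi_k$.

On $Q$ we have $1=\sum_{\alpha\in\I_x}U_\alpha/F$, and $\#\I_x\le C$. Hence \eqref{eq:test} holds if the $\varphi_j$ enumerate the functions $C\,2^{-k/2}F^{-1}\theta_ke_{k,i}$. The bound \eqref{eq:sum} follows from $\sum_k2^{-kp/2}k^{2d}<\infty$.
\end{proof}

\subsection{Averaging over one parameter}

\begin{lem}\label{lem:poisson}
Let $K$ be self-adjoint, $W\ge0$ bounded, $\norm{v}\le1$ and $\Im z>0$. Then $h(t)=\ip{W^{1/2}v}{(K+tW-z)^{-1}W^{1/2}v}$ satisfies
\[
\int_0^1\Im h(t)\,dt\le2\pi,\qquad
\int_0^1|h(t)|^p\,dt\le\frac{2\pi}{\cos(\pi p/2)}\quad(0<p<1).
\]
\end{lem}

\begin{proof}
We may assume $W^{1/2}v\ne0$. For $\Im t\le0$ the inverse exists and has norm at most $1/\Im z$, so $h$ is bounded and analytic there. With $u=(K+tW-z)^{-1}W^{1/2}v$,
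\[
\Im h(t)=\Im z\,\norm{u}^2-\Im t\,\norm{W^{1/2}u}^2>0 .
\]
At $t=-\im$ this gives $|h|^2\le\norm{W^{1/2}u}^2\le|h|$, so $|h(-\im)|\le1$. For $0<p\le1$ the function $\Re(h/\im)^p$ is bounded, harmonic and positive. By the Poisson formula,
\[
\frac1{2\pi}\int_0^1\Re(h(t)/\im)^p\,dt
\le\int_\R\frac{\Re(h(t)/\im)^p}{\pi(1+t^2)}\,dt=\Re(h(-\im)/\im)^p\le1 .
\]
Finally, $\Re(h/\im)=\Im h$ and $\Re(h/\im)^p\ge\cos(\pi p/2)|h|^p$.
\end{proof}

\subsection{Correlators and resolvent moments}

Fix a bounded open set $\Lambda$. Then $H^{(\Lambda)}$ has discrete spectrum. Denote its spectral projections by $P_I$, and write $P_E=P_{\{E\}}$. To treat all the test functions at once, let $\mathcal H=\ell^2(\mathbb N;L^2(\R^d))$, on which operators act componentwise.

For every Borel function $k:\R\to\mathcal H$ which does not depend on $\eta_\beta$,
\begin{equation}\label{eq:specav}
\E_{\{\beta\}}\sum_E\norm{P_EU_\beta k(E)}^2\le\frac C\lambda\int_\R\norm{k(E)}^2\,dE .
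\end{equation}
To see this, let $\varphi\in L^2$ and apply Lemma~\ref{lem:poisson} with $W=\lambda U_\beta$. It shows that the Poisson integral of the measure $I\mapsto\int_0^1\norm{P_IU_\beta\varphi}^2\,d\eta_\beta$ is bounded by $2b_+\norm{\varphi}^2/\lambda$. The measure thus has a density with the same bound. By $\mathcal A3$ and summation, \eqref{eq:specav} holds for simple functions $k$. A general $k$ is a pointwise limit of simple functions $k_m$ with $\norm{k_m}\le2\norm{k}$, and Fatou's lemma applies.

\begin{prop}\label{prop:corr}
For $\alpha,\beta\in\I$, $\varphi,\psi\in\mathcal H$ and $0<s<1$,
\[
\E\sum_{E\in\J}\norm{P_EU_\alpha\varphi}\,\norm{P_EU_\beta\psi}
\le C\lambda^{s-1}\norm{\varphi}\norm{\psi}\int_\J\E\norm{\chi_\alpha G(E)\chi_\beta}^s\,dE .
\]
\end{prop}

\begin{proof}
Take $\varphi$ and $\psi$ of norm one, and put $a_E=\norm{P_EU_\alpha\varphi}$ and $b_E=\norm{P_EU_\beta\psi}$. We have $2ab\le a^sb^{2-s}+a^{2-s}b^s$, and the integral above is symmetric in $\alpha,\beta$. It therefore suffices to bound $\E\sum_{E\in\J}a_E^sb_E^{2-s}$.

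Let $\eta'$ be a reference configuration for $\{\beta\}$. By \eqref{eq:specav}, almost surely $b_E=0$ at the finitely many eigenvalues of $H^{(\Lambda)}_{\eta'}$ in $\J$. At the other $E\in\J$ define
\[
k(E)=\chi_\beta G_{\eta'}(E)U_\alpha\varphi,\qquad \hat k(E)=k(E)/\norm{k(E)},
\]
with $\hat k=0$ where $k=0$. Since $P_E(H_\eta-E)=0$,
\[
P_EU_\alpha\varphi=P_E(H_{\eta'}-E)G_{\eta'}(E)U_\alpha\varphi
=\lambda(\eta'_\beta-\eta_\beta)P_EU_\beta k(E).
\]
It follows that
\[
a_E^sb_E^{2-s}\le\lambda^s\norm{k(E)}^s
\bigl(\norm{P_EU_\beta\hat k(E)}^2+\norm{P_EU_\beta\psi}^2\bigr).
\]
Applying \eqref{eq:specav} to $\norm{k}^{s/2}\hat k$ and to $\norm{k}^{s/2}\psi$, we obtain
\[
\E_{\{\beta\}}\sum_{E\in\J}a_E^sb_E^{2-s}
\le C\lambda^{s-1}\int_\J\norm{\chi_\beta G_{\eta'}(E)\chi_\alpha}^s\,dE .
\]
Now use \eqref{eq:resample} and take expectations.
\end{proof}

\subsection{Infinite volume: proof of Theorem~\ref{thm:dyn}}

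Let $\varphi=(\varphi_j)$ be the sequence given by Lemma~\ref{lem:test} at the point $x$ and the energy $\sup\J$. Then $\varphi\in\mathcal H$ and $\norm{\varphi}^2\le C\kappa^{d/2}$. Applied to eigenfunctions of $H^{(\Lambda_n)}$, \eqref{eq:test} with $p=2$ gives
\[
\norm{\chi_xP_E}\le\sum_{\alpha\in\I_x}\norm{P_EU_\alpha\varphi},\qquad E\in\J ,
\]
and likewise at $y$.

For $\alpha\in\I_x$, the set $B_\alpha^r\cap\Lambda_n$ is covered, up to a null set, by at most $2^d$ cubes $B_{x'}^r$ with $x'\in\Lambda_n$ and $|x'-x|<4r$. Thus Proposition~\ref{prop:corr} and \eqref{eq:hyp} show that $Y_n=\sum_{E\in\J}\norm{\chi_xP_E}\norm{\chi_yP_E}$ satisfies
\begin{equation}\label{eq:Yn}
\E\,Y_n\le A_1\e^{-\mu\dist_{\Lambda_n}(x,y)} .
\end{equation}

Let $g\in C_c(\J)$ with $|g|\le1$. Then $\norm{\chi_xg(H^{(\Lambda_n)})\chi_y}\le Y_n$, and $g(H^{(\Lambda_n)})\to g(H^{(\Omega)})$ strongly. Hence
\[
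\norm{\chi_xg(H^{(\Omega)})P_\J(H^{(\Omega)})\chi_y}\le\liminf_nY_n .
\]
This extends to all Borel functions with $|g|\le1$. Indeed, each matrix element is the integral of $g$ against a complex measure on $\J$, and the total variation of that measure is a supremum over $C_c(\J)$. Finally, $\dist_{\Lambda_n}(x,y)\to\dist_\Omega(x,y)$, since every compact subset of $\Omega$ lies in some $\Lambda_n$. Fatou's lemma and \eqref{eq:Yn} give \eqref{eq:dyn}. \qed

\section{A priori bounds on fractional moments}\label{sec:finite}

In this section $\Omega$ is any open set, $0<p<1$, and $z=E+\im\eps$ with $\eps\ne0$.

\subsection{Matrix elements}

\begin{lem}\label{lem:scalar}
If $S\subset\I$ is finite and $\alpha,\beta\in S$, then for all $\varphi,\psi\in L^2$
\[
\E_S|\ip{U_\alpha\varphi}{GU_\beta\psi}|^p\le C\lambda^{-p}\norm{\varphi}^p\norm{\psi}^p .
\]
\end{lem}

\begin{proof}
We may take unit vectors and, by passing to adjoints, $\eps>0$. Let $\alpha\ne\beta$. By $\mathcal A3$, used twice, it suffices to bound the Lebesgue integral over $(\eta_\alpha,\eta_\beta)\in[0,1]^2$. Fix $\eta_\alpha-\eta_\beta\in[-1,1]$ and put $t=\eta_\beta$. Then $H^{(\Omega)}=K+tW$ with $W=\lambda(U_\alpha+U_\beta)$. Both $U_\alpha\varphi$ and $U_\beta\psi$ are of the form $W^{1/2}v$ with $\norm{v}^2\le b_+/\lambda$. The claim follows from Lemma~\ref{lem:poisson} by polarization. If $\alpha=\beta$, take $t=\eta_\alpha$ and $W=\lambda U_\alpha$.
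\end{proof}

In particular,
\begin{equation}\label{eq:tau}
\tau_z(\alpha,\beta):=\sup_{\norm{\varphi},\norm{\psi}\le1}
\E|\ip{U_\alpha\varphi}{G(z)U_\beta\psi}|^p\le C\lambda^{-p}.
\end{equation}
Note that the supremum stands outside the expectation.

\subsection{Operator norms}

Apply \eqref{eq:test} at $x$ to $u=G\chi_yf$ with $\norm{f}\le1$, and then at $y$ to $u=G^*\phi$. This gives
\begin{align*}
\norm{\chi_xG\chi_y}^p&\le C+\sum_{\phi\in\Phi_x}\norm{\chi_yG^*\phi}^p\\
&\le C+C\sum_{\phi\in\Phi_x}\norm{\phi}^p
+\sum_{\phi\in\Phi_x}\sum_{\phi'\in\Phi_y}|\ip{\phi}{G\phi'}|^p .
\end{align*}
If $|x-y|\ge4r$, the last term of \eqref{eq:test} vanishes both times, and only the double sum remains. By \eqref{eq:sum} and \eqref{eq:tau},
\begin{align}
\E\norm{\chi_xG\chi_y}^p&\le C\kappa^d(1+\lambda^{-p})
&&\text{for all }x,y,\label{eq:apriori}\\
\E\norm{\chi_xG\chi_y}^p&\le C\kappa^d\max_{\alpha\in\I_x,\,\beta\in\I_y}\tau_z(\alpha,\beta)
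&&\text{for }|x-y|\ge4r.\label{eq:normtau}
\end{align}

Suppose that $\Omega$ is covered by $m<\infty$ cubes $B_x^r$. Then \eqref{eq:apriori} gives
\begin{equation}\label{eq:bounded}
\E\norm{G(E+\im\eps)}^p\le Cm^2\kappa^d(1+\lambda^{-p}).
\end{equation}
As $|\eps|\downarrow0$, the norm increases to $\dist(E,\sigma(H^{(\Omega)}))^{-1}$. Hence $G(E)$ exists almost surely and \eqref{eq:bounded} holds at $\eps=0$. By dominated convergence, for bounded $\Omega$ and measurable sets $Q,Q'$,
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\E\norm{\one_QG(E+\im\eps)\one_{Q'}}^p=\E\norm{\one_QG(E)\one_{Q'}}^p ,
\end{equation}
where the limit is two-sided.

\subsection{Local environments}

\begin{lem}\label{lem:local}
Let $S\subset\I$ be finite with $\I_x\subset S$.
\begin{enumerate}
\item[(a)] If $\beta\in S$ and $|\beta-x|\ge3r$, then
$\E_S\norm{GU_\beta\psi}_x^p\le C\kappa^{d/2}\lambda^{-p}\norm{\psi}^p$.
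\item[(b)] If $f$ vanishes on $B_x^{2r}$, then
$\E_S\norm{Gf}_x^p\le C\kappa^{d/2}\sum_{\zeta\in S}\norm{\chi_\zeta Gf}^p$ almost surely.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases the last term of \eqref{eq:test} vanishes. Part (a) then follows from Lemma~\ref{lem:scalar} and \eqref{eq:sum}.

For (b), let $\eta'$ be a reference configuration for $S$ and put $u=G_{\eta'}f$. For $\phi=U_\alpha\varphi_j\in\Phi_x$ the resolvent identity gives
\[
|\ip{\phi}{Gf}|\le|\ip{\phi}{\chi_\alpha u}|
+\lambda\sum_{\zeta\in S}|\ip{\phi}{GU_\zeta\chi_\zeta u}| .
\]
The vector $u$ is constant under $\E_S$. So Lemma~\ref{lem:scalar} applies, the powers of $\lambda$ cancel, and
$\E_S|\ip{\phi}{Gf}|^p\le C\norm{\varphi_j}^p\sum_{\zeta\in S}\norm{\chi_\zeta u}^p$.
Sum over $\Phi_x$ and use \eqref{eq:resample}.
\end{proof}

\section{The finite-volume criterion}\label{sec:crit}

From now on $0<s<1/2$, $L>r_0+23r$, and $\tau_z$ is defined by \eqref{eq:tau} with $p=s$.

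\subsection{The one-step inequality}

Given $\alpha\in\I$, let $\Theta_\ell\in C_c^\infty(B_\alpha^{\ell+r})$ be equal to $1$ on $B_\alpha^\ell$, with values in $[0,1]$ and with first and second derivatives bounded by $C$. Since $[H_0,\Theta_\ell]=2\im\nabla\Theta_\ell\cdot\D-\Delta\Theta_\ell$,
\begin{equation}\label{eq:comm}
\norm{\chi_x[H_0,\Theta_\ell]u}\le C\kappa^{1/2}\norm{u}_x .
\end{equation}

\begin{lem}\label{lem:step}
Let $z=E+\im\eps$ with $\eps\neq0$. If $B_\alpha^{L-3r}\subset\Omega$ and $|\alpha-\beta|\ge L+r_0+7r$, then
\[
\tau_z(\alpha,\beta)\le M(1+L)^{2(d-1)}\,\E\bigl(X_\alpha(z)^s\bigr)
\max_{|\alpha'-\alpha|\le2L}\tau_z(\alpha',\beta),
\]
where $M=C\kappa^{d+1}(1+\lambda^{-s})$.
\end{lem}

\begin{proof}
Write $B=B_\alpha^L$, $X=X_\alpha(z)$ and $G=(H^{(\Omega)}-z)^{-1}$. Let $\phi=U_\alpha\varphi$ and $f=U_\beta\psi$ with $\norm{\varphi},\norm{\psi}\le1$. Define
\[
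\cN=\{\zeta\in\I:|\zeta-\alpha|\le L+r_0+4r\},\qquad
\cS=\{\zeta\in\cN:|\zeta-\alpha|\ge L+r\}.
\]
The shell $\cS$ has at most $C(1+L)^{d-1}$ sites, and their bumps vanish on $B$. The variable $X$ depends only on the couplings in $\cN\setminus\cS$. By $\mathcal{IAD}$, therefore, $\E_\cN X^s=\E X^s$.

\smallskip
\emph{Step 1: from $\alpha$ to the shell.}
We claim that for all $\zeta\in\cS$ and $g\in L^2$
\begin{equation}\label{eq:step1}
\E_\cN|\ip{\phi}{GU_\zeta g}|^s
\le C\kappa^{(d+s)/2}\lambda^{-s}(1+L)^{d-1}\,\E(X^s)\,\norm{g}^s .
\end{equation}
Let $w=(H^{(B)}-\bar z)^{-1}\phi$, so that $\norm{\one_{\delta B}w}\le b_+X$. With $\Theta=\Theta_{L-12r}$ we have
\[
(H^{(\Omega)}-\bar z)\Theta w=\phi+[H_0,\Theta]w,\qquad\Theta U_\zeta=0 .
\]
Cover $\supp\nabla\Theta$ by $C(1+L)^{d-1}$ cubes $B_x^r$ with $L-12r\le|x-\alpha|\le L-11r$. By \eqref{eq:comm},
\[
|\ip{\phi}{GU_\zeta g}|=|\ip{[H_0,\Theta]w}{GU_\zeta g}|
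\le C\kappa^{1/2}\sum_x\norm{w}_x\norm{GU_\zeta g}_x .
\]
For each $x$ use Lemma~\ref{lem:local} with $S=\I_x\cup\{\zeta\}$ and $p=2s$. The cubes $B_\xi^r$ with $\xi\in\I_x$ lie in $\delta B$, and $\chi_\zeta w=0$. Part (b) for the domain $B$ and part (a) for the domain $\Omega$ thus give
\[
\E_S\norm{w}_x^{2s}\le C\kappa^{d/2}X^{2s},\qquad
\E_S\norm{GU_\zeta g}_x^{2s}\le C\kappa^{d/2}\lambda^{-2s}\norm{g}^{2s}.
\]
Apply the Cauchy--Schwarz inequality for $\E_S$, and then apply $\E_\cN$. Since $S\subset\cN$, summation over $x$ yields \eqref{eq:step1}.

\smallskip
\emph{Step 2: from the shell to $\beta$.}
Let $\eta'$ be a reference configuration for $\cN$. Put $u=G_{\eta'}f$ and $\Psi=1-\Theta_{L+2r}$. Then $\Psi f=f$, $\Psi U_\zeta=0$ for $\zeta\in\cN\setminus\cS$, and $\sum_{\zeta\in\cS}U_\zeta=F$ on $\supp\nabla\Psi$. Hence, in $\Omega$,
\[
(H_\eta^{(\Omega)}-z)\Psi u
=f+\sum_{\zeta\in\cS}U_\zeta g_\zeta
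+\lambda\sum_{\zeta\in\cS}(\eta_\zeta-\eta'_\zeta)U_\zeta\tilde g_\zeta ,
\]
where $g_\zeta=\chi_\zeta F^{-1}[H_0,\Psi]u$ and $\tilde g_\zeta=\chi_\zeta\Psi u$. Apply $G$ and pair with $\phi$. As $\Psi\phi=0$,
\[
|\ip{\phi}{Gf}|\le\sum_{\zeta\in\cS}
\bigl(|\ip{\phi}{GU_\zeta g_\zeta}|+\lambda|\ip{\phi}{GU_\zeta\tilde g_\zeta}|\bigr).
\]
The vectors $g_\zeta$ and $\tilde g_\zeta$ are constant under $\E_\cN$, and their norms are at most $C\kappa^{1/2}\norm{u}_\zeta$. So \eqref{eq:step1} applies to each term, and \eqref{eq:resample} gives
\[
\E_\cN|\ip{\phi}{Gf}|^s
\le C\kappa^{d/2+s}(1+\lambda^{-s})(1+L)^{d-1}\,\E(X^s)\sum_{\zeta\in\cS}\norm{Gf}_\zeta^s .
\]
Now take expectations. For $\zeta\in\cS$ the function $f$ vanishes on $B_\zeta^{2r}$, so by Lemma~\ref{lem:test}
\[
\E\norm{Gf}_\zeta^s\le C\kappa^{d/2}\max_{\alpha'\in\I_\zeta}\tau_z(\alpha',\beta).
\]
Here $|\alpha'-\alpha|\le L+r_0+7r\le2L$. The sum over $\cS$ supplies the second factor $(1+L)^{d-1}$.
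\end{proof}

\subsection{Iteration: proof of Theorem~\ref{thm:crit}}

Take $M$ from Lemma~\ref{lem:step}, and let $\tau(\alpha,\beta)$ be the upper limit of $\tau_{E+\im\eps}(\alpha,\beta)$ as $\eps\to0$ from both sides. It is symmetric, because $\tau_{\bar z}(\alpha,\beta)=\tau_z(\beta,\alpha)$. We claim that for all integers $n\ge0$
\begin{equation}\label{eq:induction}
\dist_\Omega(\alpha,\beta)\ge2nL-6r
\quad\Longrightarrow\quad
\tau(\alpha,\beta)\le C\lambda^{-s}\e^{-n\gamma},
\end{equation}
with the constant of \eqref{eq:tau}. For $n=0$ this is \eqref{eq:tau}.

Let $n\ge1$. Then $|\alpha-\beta|\ge2L-6r>L+r_0+7r$, and one of the two sites is at distance at least $L-3r$ from $\Omega^c$. By symmetry we may assume that it is $\alpha$. By \eqref{eq:limit}, $\E X_\alpha(E+\im\eps)^s$ has the same limit from both sides. Lemma~\ref{lem:step} and \eqref{eq:crit} therefore give
\[
\tau(\alpha,\beta)\le\e^{-\gamma}\max_{|\alpha'-\alpha|\le2L}\tau(\alpha',\beta),
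\]
the maximum being over a finite set. Each such $\alpha'$ has $\dist_\Omega(\alpha',\beta)\ge2(n-1)L-6r$, and \eqref{eq:induction} follows by induction.

Given $x,y\in\Omega$, let $n$ be the integer part of $\dist_\Omega(x,y)/2L$. The left side of \eqref{eq:decay} is then at most $A_2\e^{-n\gamma}$. For $n=0$ this is \eqref{eq:apriori}, and for $n\ge1$ it follows from \eqref{eq:normtau} and \eqref{eq:induction}. This proves \eqref{eq:decay}. The statement for $\eps=0$ follows from \eqref{eq:limit}. \qed

\subsection{The converse: proof of Theorem~\ref{thm:conv}}

Here constants may also depend on $\kappa$, $\lambda$, $A$ and $\mu$, but not on $\alpha$ or $L$. Let $z=E+\im\eps$ with $\eps>0$ and $B=B_\alpha^L$, and set
\[
R=1+\norm{(H^{(B)}-z)^{-1}},\qquad
Y=\sum_{L-24r\le|\beta-\alpha|\le L+3r}\norm{\chi_\alpha(H-z)^{-1}\chi_\beta} .
\]
For $\phi\in L^2(B_\alpha^r)$ and $u=(H-\bar z)^{-1}\phi$ we have
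\[
(H^{(B)}-\bar z)^{-1}\phi=\Theta_{L-r}u-(H^{(B)}-\bar z)^{-1}[H_0,\Theta_{L-r}]u .
\]
For $x\in\supp\nabla\Theta_{L-r}$, Lemma~\ref{lem:test} gives $\norm{u}_x\le C\sum_{\beta\in\I_x}\norm{\chi_\beta u}$. With \eqref{eq:comm} this yields $X_\alpha(z)\le CYR$. Also $X_\alpha(z)\le R$, and so $X_\alpha(z)^s\le CY^{s/2}R^s$. The Cauchy--Schwarz inequality, the hypothesis, \eqref{eq:bounded} and \eqref{eq:limit} now give
\[
\E X_\alpha(E)^s\le C(1+L)^{2d}\e^{-\mu L/2}.
\]
For $|E'-E|\le1$, the resolvent identity and \eqref{eq:bounded} with $p=2s$ give
\[
\E X_\alpha(E')^s\le\E X_\alpha(E)^s+C(1+L)^{2d}|E'-E|^s .
\]
Since $M$ is locally bounded in the energy, \eqref{eq:crit} holds uniformly if we first take $L$ large and then $|E'-E|$ small. \qed

\appendix

\section{Technical comments}\label{app}

\noindent(1) \emph{Counting eigenvalues.}
Let $T=\D\cdot\D$ on a bounded open set $Q$, with Dirichlet conditions. The diamagnetic inequality states that $|\e^{-tT}f|\le\e^{t\Delta}|f|$ pointwise, where $\Delta$ is the Laplacian on $\R^d$; see, for example, \cite{HS}. Hence $\operatorname{Tr}\e^{-tT}=\norm{\e^{-tT/2}}_{HS}^2\le|Q|(4\pi t)^{-d/2}$. Taking $t=1/a$,
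\begin{equation}\label{eq:weyl}
\operatorname{rank}P_{[0,a]}(T)\le C|Q|\,a^{d/2},\qquad a>0 .
\end{equation}

\smallskip
\noindent(2) \emph{Cutoffs.}
The operator $H^{(\Omega)}$ is defined by closing its quadratic form on $C_c^\infty(\Omega)$. Its domain does not depend on $\eta$. Multiplication by $\Theta\in C_c^\infty(\R^d)$ preserves both the form domain and the domain, and $H\Theta u=\Theta Hu+[H_0,\Theta]u$. If $\supp\Theta\subset\Omega\cap\Omega'$, then $\Theta$ maps the domain of $H^{(\Omega')}$ into that of $H^{(\Omega)}$, with the same formula.

\smallskip
\noindent(3) \emph{Strong convergence.}
In the inner product given by the form of $H+\kappa\ge1$, the vector $(H^{(\Lambda_n)}+\kappa)^{-1}f$ is the orthogonal projection of $(H^{(\Omega)}+\kappa)^{-1}f$ onto the form domain of $H^{(\Lambda_n)}$. These subspaces increase and their union is dense. So the resolvents converge strongly, and hence $g(H^{(\Lambda_n)})\to g(H^{(\Omega)})$ strongly for $g\in C_c(\R)$.

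\smallskip
\noindent(4) \emph{Conditional expectations.}
We realize $\E_S$ by a regular conditional distribution. For $\alpha\in S$, condition $\mathcal A3$ gives $\E_SZ\le\rho_+\,\E_S\int_0^1Z\,d\eta_\alpha$ for all Borel $Z\ge0$, outside one null set of exterior couplings. The null sets in Lemma~\ref{lem:scalar} and in \eqref{eq:step1} can be chosen independently of the vectors, since $L^2$ is separable and both sides are continuous in the vectors when $\Im z\ne0$. These bounds may thus be applied to vectors which depend on a reference configuration.

\end{document}
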